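\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Thm}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ba}{\mathrm B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\hY}{\widehat Y}
\newcommand{\hP}{\widehat P}
\newcommand{\pf}{\medskip\noindent{\bf Proof. }}
\newcommand{\cqfd}{\hfill$\diamondsuit$\medskip}

\title{\bf How fast does a quantization tree price a swing option?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bardou, Bouthemy and Pag\`es proved that a quantization tree with $N$ points per date prices a swing option in dimension $d$ with error $O(N^{-1/d})$, and conjectured that the true rate is $N^{-2/d}$. We prove this conjecture in every dimension, for non-degenerate Markov dynamics and payoffs which are differences of convex functions. For smooth payoffs we also compute the leading term of the error.

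The computation rests on a theorem about optimal quantization itself: the quantization error is asymptotically white, in every dimension and at every scale larger than the cells. The proof needs no information on the shape of the cells. It yields the error expansion on which Richardson--Romberg extrapolation of optimal grids is based.
\end{abstract}

\section{Introduction}

The holder of a swing contract buys energy at $n$ dates, subject to bounds on each purchase and on the total. Bardou, Bouthemy and Pag\`es~\cite{BBP1} showed that the premium is piecewise affine in the global bounds, and that for integer bounds it is optimal to buy all or nothing. Pricing thus reduces to a dynamic program with two actions, driven by an $\R^d$-valued Markov process $(Y_k)$. They solve it by replacing each $Y_k$ by its projection $\hY_k$ on an optimal grid of $N$ points, and they bound the error by $O(N^{-1/d})$.

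Their experiments led them to conjecture that, for fixed $n$, the error is of order $N^{-2/d}$. The companion paper~\cite{BBP2} measures the exponent $1.96$ when $d=1$. The analysis of quantization trees for American options~\cite{BP} is also of first order. In~\cite{BPP} a higher order is reached by adding gradient corrections, that is, by changing the algorithm. The difference is substantial, since doubling the exponent replaces the required grid size by its square root.

\paragraph{Two obstacles}
An optimal quantizer satisfies $\E(Y\,|\,\hY)=\hY$, which gives a second order error for the integral of one smooth function. This does not apply directly to a tree. The value functions have kinks, and the error made at date $k+1$ is conditioned on $\hY_k$ rather than on $\hY_{k+1}$.

The second obstacle is already present for one smooth integral. The coefficient of $N^{-2/d}$ is governed by the local covariance \emph{matrix} of $Y-\hY$, whereas Zador's theorem and its local versions~\cite{GL,DGLP} only give its trace. Lemaire, Montes and Pag\`es~\cite{LMP} obtain an expansion in dimension one, also treat convex integrands there, and pass to higher dimension for product grids. For optimal grids in higher dimension the expansion has, to our knowledge, remained a working hypothesis (see~\cite{Pa} for the analogous conjecture in functional quantization). One could try to derive it from the shape of the cells. This shape is asymptotically hexagonal in the plane~\cite{Gr}, but for $d\ge3$ it is the subject of Gersho's conjecture (see~\cite{AI} for recent work).

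\paragraph{Results}
Theorem~\ref{white} shows that the local covariance matrix of $Y-\hY$ is asymptotically an explicit multiple of the identity. For instance, if $Y\sim\mathcal N(0,I_d)$ and $f$ has a bounded continuous Hessian, then
\[
\E f(Y)-\E f(\hY)=\frac{\E|Y-\hY|^2}{2d}\Big(\E\,\Delta f\big(\sqrt{1+2/d}\;Y\big)+o(1)\Big).
\]
Theorem~\ref{rate} gives the rate $N^{-2/d}$ for the algorithm of~\cite{BBP1}, unchanged, uniformly in the constraints. Theorem~\ref{expansion} splits the leading term into three parts, due to the curvature of the payoffs, to the memory lost by the tree, and to the exercise boundary. The first two always converge. The third depends on how the boundary cuts the cells. It converges when the grids are given a vanishing random displacement: in mean if $d=1$, and in probability if $d\ge2$.

Some regularity beyond the Lipschitz assumptions of~\cite{BBP1} is necessary (Section~\ref{two}). Our remainders are $o(N^{-2/d})$, with no rate. Whether the boundary term converges for undisplaced grids when $d\ge2$ is left open.

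Several ideas come from earlier work. Zamir and Feder~\cite{ZF} proved that optimal \emph{lattice} quantizers are white by perturbing them linearly (see also~\cite{AA}). We make such a perturbation locally, using the separation argument of~\cite{GL} and position-dependent quadratic distortions as in~\cite{LCG}. The bound on the size of the cells follows the method of Graf, Luschgy and Pag\`es~\cite{GLP}. The passage to small scales is a cut-and-paste argument in the spirit of~\cite{ACO}. Random displacement is a form of dithering.

\medskip
The paper is organized as follows. Section~\ref{setting} describes the contract, the tree and the assumptions. Section~\ref{noise} proves that the quantization error is white. Section~\ref{cubature} deals with non-smooth integrands. Section~\ref{tree} states and proves the results on the tree.

\medskip\noindent{\sc Notations.} $\bullet$ We write $\langle y\rangle=1+|y|$, $u^{\otimes2}=uu^T$ and $A\!:\!A'=\tr(AA')$. The ball of center $y$ and radius $r$ is $\Ba(y,r)$. Constants $C,c>0$ do not depend on $N$ and may change from line to line.

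$\bullet$ A function has \emph{polynomial growth} if it is $O(\langle y\rangle^C)$, and \emph{exponential growth} if it is $O(e^{C|y|})$.

$\bullet$ $\cD$ is the set of differences of two convex functions of exponential growth. For $f\in\cD$, $\nabla f$ exists a.e., and $\nabla^2f$ and $\Delta f$ are measures. $\cS$ is the set of $C^2$ functions whose derivatives of order $0,1,2$ have exponential growth.

\section{The contract and its quantization tree}\label{setting}

\subsection{Dynamic programming}
Let $(Y_k)_{0\le k\le n-1}$ be a Markov chain in $\R^d$ with $Y_0=y_0$ and transition densities $\pi_k(x,y)$. Put $\Theta_kf(x)=\int f(y)\pi_k(x,y)\,dy$. The global constraints $Q=(Q_{\min},Q_{\max})$ belong to $T^+(n)=\{0\le Q_{\min}\le Q_{\max}\le n\}$. The premium $P(Q)$ of the normalized contract is the supremum of $\E\sum_kx_kv_k(Y_k)$ over adapted $[0,1]$-valued controls with $\sum_kx_k\in[Q_{\min},Q_{\max}]$.

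We use Theorem~2 of~\cite{BBP1}: \emph{$P$ is affine on each triangle obtained by cutting the integer unit squares parallel to the diagonal, and for integer $Q$ there is a $\{0,1\}$-valued optimal control.}

For integer $Q$, the possible volumes bought before date $k$ form the set
\[
I_k=\{j\in\mathbb N:\ (Q_{\min}-n+k)^+\le j\le Q_{\max}\wedge k\}.
\]
An action $x\in\{0,1\}$ is admissible at $(k,j)$ if $j+x\in I_{k+1}$. Then $P(Q)=p_0(0,y_0)$, where $c_{n-1}=0$ and
\begin{equation}\label{DP}
p_k(j,y)=\max_{x\ \rm admissible}\big(xv_k(y)+c_k(j+x,y)\big),\qquad c_k(j,\cdot)=\Theta_kp_{k+1}(j,\cdot).
\end{equation}

\subsection{Quantization}
Let $Y$ have density $\varphi$. An \emph{optimal grid} $\Gamma_N$ minimizes $\E\min_{a\in\Gamma}|Y-a|^2$ over sets of at most $N$ points. We write $e_N^2$ for the minimum and $q_N$ for the nearest neighbour projection on $\Gamma_N$. Optimal grids are \emph{stationary}: $\E(Y\,|\,q_N(Y))=q_N(Y)$.

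Zador's theorem \cite[Theorem 6.2]{GL}, after a linear change of variables, reads as follows. There is $J_d>0$ such that, if $A$ is positive definite, $\psi\ge0$ and $\int\langle y\rangle^{2+\eta}\psi<\infty$ for some $\eta>0$, then
\begin{equation}\label{zador}
\lim_NN^{2/d}\min_{|\Gamma|\le N}\int\min_{a\in\Gamma}A\!:\!(y-a)^{\otimes2}\,\psi(y)\,dy=J_d(\det A)^{1/d}\Big(\int\psi^{\frac d{d+2}}\Big)^{1+\frac2d}.
\end{equation}

We also allow slightly displaced grids. Fix $\alpha\in(0,1/d)$ and a compact set of pairs $(R,b)\in\R^{d\times d}\times\R^d$ containing $(0,0)$. A \emph{displacement} is a map
\[
S(y)=y+\varepsilon(Ry+b),\qquad\varepsilon=N^{-\alpha},
\]
with $(R,b)$ in this set. We put $L=I+\varepsilon R$, which is invertible for large $N$. The displaced quantizer is $q=S^{-1}\circ q_N\circ S$. Its cells are the preimages under $S$ of the Voronoi cells, and its values are called their centers. The displacement is \emph{random} if $(R,b)$ is drawn from a fixed continuous density. In that case $S$ is drawn first and then frozen, and $\E'$ denotes the expectation over $S$. All estimates below are uniform in $S$, and $S={\rm Id}$ is allowed.

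The tree is defined by $\hY_0=y_0$ and $\hY_k=q^{(k)}(Y_k)$, where $q^{(k)}$ is a possibly displaced optimal $N$-quantizer of $Y_k$. The quantized premium $\hP_N(Q)$ is obtained from \eqref{DP} by replacing $\Theta_k$ by the transition probabilities $\P(\hY_{k+1}=a'\,|\,\hY_k=a)$. It is extended to $T^+(n)$ by affine interpolation on the triangles. Without displacement, this is the algorithm of~\cite{BBP1}.

\subsection{Assumption and basic properties}
\noindent{\bf (H)} \emph{Each $\pi_k$ is positive and $C^2$, the first and second derivatives of $\log\pi_k$ have polynomial growth in $(x,y)$, and $\pi_k(x,y)\le C\exp\big(-c((|y|-C|x|)^+)^2\big)$.}

\medskip
This holds for $Y_{k+1}=b_k(Y_k)+\sigma_k(Y_k)\xi_{k+1}$ with independent standard normal $\xi_k$, if $b_k,\sigma_k$ have bounded continuous first and second derivatives and $cI\le\sigma_k\sigma_k^T\le CI$. In particular it holds for the pair of factors of the model of~\cite{BBP1}, whose payoffs belong to $\cS$.

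Call a density $\varphi$ \emph{regular} if it is positive and $C^2$, if $\nabla\log\varphi$ and $\nabla^2\log\varphi$ have polynomial growth, and if $\varphi(y)\le Ce^{-c|y|^2}$. The following facts will be used throughout.

\medskip\noindent{\bf P1.} \emph{$\cD$ is a vector space which contains $\cS$ and is stable under maximum. If $f$ is convex, then}
\begin{equation}\label{mass}
\Delta f(\Ba(y,r))\le C_d\,r^{d-1}\sup_{\Ba(y,2r)}|\nabla f| .
\end{equation}
\emph{If moreover $f$ has exponential growth, so have its subgradients and $y\mapsto\Delta f(\Ba(y,1))$.}

\pf A function of $\cS$ becomes convex after adding a large multiple of $\exp(\lambda\sqrt{1+|y|^2})$, with $\lambda$ large. Next, $\max(f_1-f_2,g_1-g_2)=\max(f_1+g_2,g_1+f_2)-(f_2+g_2)$. Testing $\Delta f$ against a cut-off function gives \eqref{mass}. Finally, the subgradients of a convex function on a ball are controlled by its oscillation on the double ball. \cqfd

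\noindent{\bf P2.} \emph{Under {\rm(H)}, $\Theta_k$ maps Borel functions of exponential growth into $\cS$. Hence, if all $v_k\in\cD$, then $c_k(j,\cdot)\in\cS$ and $p_k(j,\cdot)\in\cD$.}

\pf For every $\lambda$, the function $x\mapsto\int e^{\lambda|y|}\pi_k(x,y)dy$ has exponential growth. The derivatives of $\pi_k$ are bounded by a polynomial times $\pi_k$, so we may differentiate under the integral. The last claim follows from {\bf P1} by backward induction. \cqfd

\noindent{\bf P3.} \emph{Under {\rm(H)}, the density $\varphi_k$ of $Y_k$ is regular for $k\ge1$. For Borel $\theta$ with $|\theta|\le1$, the function $w_\theta(y)=\E(\theta(Y_k)\,|\,Y_{k+1}=y)$ is $C^1$, with $|\nabla w_\theta|\le C\langle y\rangle^C$ uniformly in $\theta$. If $|\theta_N|\le1$ and $\theta_N(Y_k)\to\theta(Y_k)$ in probability, then $w_{\theta_N}\to w_\theta$ in $C^1_{\rm loc}$.}

\pf Suppose that $Y_k$ has Gaussian tails, which is true for $k=0$. Then
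\[
\varphi_{k+1}(y)\le C\,\P(|Y_k|>c|y|)+Ce^{-c|y|^2}\le Ce^{-c|y|^2}.
\]
Since $\log\pi_k$ has polynomial growth, $\varphi_{k+1}(y)\ge\exp(-C\langle y\rangle^C)$. As $\pi_k$ is bounded, for all $i,t\geq1$,
\[
\E(\langle Y_k\rangle^i\,|\,Y_{k+1}=y)\le t^i+C_ie^{-ct^2}/\varphi_{k+1}(y).
\]
Taking for $t$ a large power of $2\langle y\rangle$ shows that these conditional moments have polynomial growth. Consequently the first two derivatives of $\psi_\theta(y)=\E[\theta(Y_k)\pi_k(Y_k,y)]$ are bounded by $C\langle y\rangle^C\varphi_{k+1}(y)$. This gives the first two claims, because $\varphi_{k+1}=\psi_1$ and $w_\theta=\psi_\theta/\psi_1$. On compact sets, $\psi_{\theta_N}-\psi_\theta$ and its gradient are bounded by $C\,\E[|\theta_N-\theta|(Y_k)\langle Y_k\rangle^C]$, which tends to $0$. \cqfd

\section{The quantization error is white}\label{noise}

\subsection{The result}
For a density $\varphi$ on $\R^d$, set
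\begin{equation}\label{kappa}
m=\int\varphi^{\frac d{d+2}},\qquad\kappa(y)=\frac{J_d}d\,m^{2/d}\varphi(y)^{\frac d{d+2}}.
\end{equation}
To a Borel map $q$ with at most $N$ values we attach the matrix field
\[
M_N(y)=N^{2/d}(y-q(y))^{\otimes2}\varphi(y).
\]
A sequence of such maps is \emph{asymptotically optimal} if $\int\tr M_N\to J_dm^{1+2/d}$.

\begin{Thm}\label{white}
$(a)$ Assume $\int|y|^{2+\eta}\varphi<\infty$ for some $\eta>0$. For every asymptotically optimal sequence and every bounded continuous $g$,
\[
\int g\,M_N\longrightarrow\Big(\int g\,\kappa\Big)I .
\]
$(b)$ Assume that $\varphi$ is regular and that $q=q_N$ is optimal. Let $K_N$ be cubes of side $\ell_N$, parallel to the axes, which shrink to a point $z$, with $\ell_NN^{1/d}\to\infty$. Then
\[
\frac{{\rm card}(\Gamma_N\cap K_N)}{N\ell_N^d}\longrightarrow\frac{\varphi(z)^{\frac d{d+2}}}m,\qquad\frac1{\ell_N^d}\int_{K_N}M_N\longrightarrow\kappa(z)I .
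\]
\end{Thm}

\begin{Cor}\label{cub}
Let $Y$ have a density as in $(a)$, let $q_N$ be optimal, and let $f$ be $C^2$ with bounded Hessian. Then
\[
\E f(Y)-\E f(q_N(Y))=\tfrac12N^{-2/d}\int\kappa\,\Delta f+o(N^{-2/d}).
\]
\end{Cor}

\pf Taylor's formula reads
\begin{equation}\label{taylor}
f(y)-f(q(y))-\nabla f(q(y))\cdot(y-q(y))=H_N^f(y)\!:\!(y-q(y))^{\otimes2},
\end{equation}
where $H_N^f(y)=\int_0^1(1-t)\nabla^2f\big(q(y)+t(y-q(y))\big)dt$. By stationarity, the error equals $N^{-2/d}\int H_N^f\!:\!M_N$. Since $e_N\to0$, we have $q_N(y)\to y$ uniformly on compact subsets of the support of $Y$. There $H_N^f\to\frac12\nabla^2f$ uniformly, and $H_N^f$ is bounded. The measures $\tr M_N\,dy$ are tight by $(a)$, and $(a)$ gives the limit. \cqfd

\subsection{Proof of Theorem~\ref{white}$(a)$}
Let $K$ be a closed cube, $O_1$ its interior and $O_2$ its complement. Let $A_1=A$ be positive definite and $A_2=I$. Write $m(F)=\int_F\varphi^{d/(d+2)}$.

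\smallskip\emph{Step 1: A lower bound.} Take compact sets $F_i\subset O_i$. As $F_i$ is at positive distance from the complement of $O_i$, there is a finite set $\Sigma_i$ such that each $y\in F_i$ is closer to $\Sigma_i$ than to this complement, in the norm defined by $A_i$. Let $N_i$ be the number of values of $q$ in $O_i$. On $F_i$, the $A_i$-error of $q$ is at least the $A_i$-distance to the set made of these $N_i$ values and of $\Sigma_i$.

Along a subsequence, $N_i/N\to t_i$ with $t_1+t_2\le1$. By \eqref{zador} and H\"older's inequality,
\[
\liminf\sum_i\int_{F_i}A_i\!:\!M_N\ \ge\ J_d\sum_i(\det A_i)^{\frac1d}\,m(F_i)^{1+\frac2d}\,t_i^{-\frac2d}\ \ge\ J_d\Big(\sum_i(\det A_i)^{\frac1{d+2}}m(F_i)\Big)^{1+\frac2d},
\]
where terms with $m(F_i)=0$ are omitted. Letting $F_i$ increase to $O_i$ gives
\begin{equation}\label{lower}
\liminf\Big(\int_KA\!:\!M_N+\int_{K^c}\tr M_N\Big)\ge J_d\Big(m+\big((\det A)^{\frac1{d+2}}-1\big)m(K)\Big)^{1+\frac2d}.
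\end{equation}

\emph{Step 2: Differentiation.} Let $M$ be a limit point of the bounded sequence $\int_KM_N$. Take $A=I+t\Xi$, with $\Xi$ symmetric and $t$ small of either sign. By asymptotic optimality, \eqref{lower} implies
\[
J_dm^{1+\frac2d}+t\,\Xi\!:\!M\ \ge\ J_d\Big(m+\big(\det(I+t\Xi)^{\frac1{d+2}}-1\big)m(K)\Big)^{1+\frac2d}.
\]
The two sides agree at $t=0$, so their derivatives agree there:
\[
\Xi\!:\!M=\frac{J_d}d\,m^{2/d}m(K)\tr\Xi .
\]
Hence $\int_KM_N\to(\int_K\kappa)I$ for every cube. Since also $\int\tr M_N\to d\int\kappa$, the measures $\tr M_N\,dy$ are tight. They dominate the entries of $M_N\,dy$, and approximating $g$ by step functions concludes the proof. \cqfd

\subsection{The size of the cells}
From now on, in this section and the next, $\varphi$ is regular and $q$ is a possibly displaced optimal quantizer. Put
\[
h(y)=N^{-1/d}\varphi(y)^{-\frac1{d+2}},\qquad\tau=N^{-\frac2d-\frac12}.
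\]

\begin{Lem}\label{cells}
For large $N$ there is a union $\Omega_N$ of cells of $q$ with the following properties.

$(i)$ $\Omega_N\supset\{\varphi\ge4\tau\}$, and $\int_{\Omega_N^c}e^{\lambda|y|}\varphi=o(N^{-2/d})$ for every $\lambda$. Moreover $|q(y)|\le C\langle y\rangle$ on $\R^d$.

$(ii)$ If $y\in\Omega_N$, then $h(y)\le CN^{-1/(2d+4)}$ and the cell of $y$ lies in $\Ba(y,Ch(y))$. For each fixed $A>0$, $\varphi=(1+o(1))\varphi(y)$ on $\Ba(y,Ah(y))$, uniformly in $y\in\Omega_N$.

$(iii)$ Uniformly over the cells $V\subset\Omega_N$, with center $a$, one has $\big|\int_V(y-a)\varphi\big|\le o(1)\int_Vh^2\varphi$.

$(iv)$ The maps $q$ form an asymptotically optimal sequence.
\end{Lem}

\pf \emph{Step 1: $e_N^2-e_{N+1}^2\le CN^{-1-2/d}$.} Suppose that $\Gamma_{N+1}$ has $i$ points in $\Ba(0,3)$. Half of the volume of $\Ba(0,1)$ is then at distance at least $c(i+1)^{-1/d}$ from the grid. Thus $e_{N+1}^2\ge c(i+1)^{-2/d}$, and \eqref{zador} gives $i\ge cN$ for large $N$.

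For $C$ large, fewer than half of these $i$ points have a cell of probability above $C/N$. By a volume count, fewer than half are at distance more than $CN^{-1/d}$ from every other grid point. Choose a point $a$ of neither kind, remove it, and give its cell $V$ to the closest other point $a'$. By stationarity this costs $|a-a'|^2\,\P(Y\in V)\le CN^{-1-2/d}$.

\smallskip\emph{Step 2: Distance to the grid.} On $\{\varphi\ge\tau/8\}$ we have $|y|\le C\sqrt{\log N}$ and $h(y)\le CN^{-1/(2d+4)}$. In that range the derivatives of $\log\varphi$ are $O((\log N)^C)$. So $\varphi$ changes by a factor $1+o(1)$ on $\Ba(y,Ah(y))$, and also when $y$ is replaced by $S^{\pm1}y$.

If such a point $y$ is at distance at least $4Ah(y)$ from $\Gamma_N$, then adding it to $\Gamma_N$ lowers the distortion by at least
\[
8A^2h(y)^2\,\P\big(Y\in\Ba(y,Ah(y))\big)\ge cA^{d+2}N^{-1-2/d}.
\]
For a large fixed $A$ this contradicts Step~1. Hence ${\rm dist}(y,\Gamma_N)\le C_0h(y)$ on $\{\varphi\ge\tau/8\}$.

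\smallskip\emph{Step 3: Good cells.} Call a Voronoi cell good if its center $a$ satisfies $\varphi(a)\ge\tau$. It then lies in $\Ba(a,2C_0h(a))$. Otherwise, by convexity, its closure would contain a point at distance exactly $2C_0h(a)$ from $a$, contrary to Step~2. By Step~2 again, every point with $\varphi\ge2\tau$ lies in a good cell.

Let $\Omega_N$ be the preimage under $S$ of the union of the good cells. This gives $(ii)$ and the inclusion in $(i)$. For small $\eta>0$,
\[
\int_{\{\varphi<4\tau\}}e^{\lambda|y|}\varphi\le(4\tau)^{1-\eta}\int e^{\lambda|y|}\varphi^\eta=o(N^{-2/d}).
\]
The bound on $|q|$ holds because $\Gamma_N$ meets $\Ba(0,3)$.

Let $V=S^{-1}V_0$, where $V_0$ is good with center $a_0$, and put $\chi=(\varphi\circ S^{-1})/\varphi$. By stationarity,
\[
\int_V(y-a)\varphi(y)\,dy=\frac{L^{-1}}{\det L}\int_{V_0}(u-a_0)\big(\chi(u)-\chi(a_0)\big)\varphi(u)\,du .
\]
On $V_0$ we have $|\nabla\chi|\le C\varepsilon(\log N)^C$, which proves $(iii)$. The same change of variables bounds the distortion of $q$ on $\Omega_N$ by $(1+o(1))e_N^2$. Together with $(i)$, this proves $(iv)$. \cqfd

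The lemma allows rougher test functions in Theorem~\ref{white}$(a)$. Let $g_N,g$ be matrix fields with $|g_N|\le Ce^{C|y|}$ and $g_N(Y)\to g(Y)$ in probability. Then
\begin{equation}\label{rough}
\int g_N\!:\!M_N\longrightarrow\int\kappa\,\tr g .
\end{equation}
Indeed $\Omega_N^c$ is negligible by $(i)$, and $|M_N|\le C\varphi^{d/(d+2)}$ on $\Omega_N$ by $(ii)$. So we may replace $g_N$ by $g$, by dominated convergence, and then $g$ by a continuous compactly supported approximation in $L^1(\kappa)$. Theorem~\ref{white}$(a)$ applies to the latter by $(iv)$.

\subsection{Proof of Theorem~\ref{white}$(b)$}
We consider all cubes $K$ of side $\ell=\ell_N$ in a fixed large ball, and the estimates are uniform in $K$. Let $i(K)={\rm card}(\Gamma_N\cap K)$, let $\varphi_K$ be the value of $\varphi$ at the center of $K$, and let $\delta(y)=y-q_N(y)$.

By Lemma~\ref{cells}, the cells near this ball have diameter at most $r=CN^{-1/d}=o(\ell)$. Let $K^\pm$ be the concentric cubes of side $\ell\pm3r$. Points of $K^-$ are projected into $K$, and points outside $K^+$ are not. Also $i(K)\ge cN\ell^d\to\infty$. Set $b(K)=J_d\ell^{d+2}i(K)^{-2/d}$. By \eqref{zador} for the uniform density on a cube, for each positive definite $A$,
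\begin{equation}\label{loclower}
\int_{K^-}A\!:\!\delta^{\otimes2}\,dy\ge(1-o(1))(\det A)^{1/d}\,b(K).
\end{equation}

\emph{Step 1: Exchanging points.} Take $K,K'$ with $K^+$ and $K'^+$ disjoint, and let $i=i(K)+i(K')$. Remove the grid points in $K\cup K'$. Replace them by optimal grids for the uniform laws on $K^+$ and $K'^+$, of sizes $\lfloor ti\rfloor$ and $i-\lfloor ti\rfloor$, where $t$ minimizes
\[
F(t)=\varphi_K\,t^{-2/d}+\varphi_{K'}(1-t)^{-2/d}.
\]
The error does not increase outside $K^+\cup K'^+$. The optimality of $\Gamma_N$ therefore gives
\[
\varphi_K\int_{K^+}|\delta|^2+\varphi_{K'}\int_{K'^+}|\delta|^2\le(1+o(1))\,J_d\ell^{d+2}i^{-2/d}\min F .
\]
By \eqref{loclower}, the left side is at least $(1-o(1))J_d\ell^{d+2}i^{-2/d}F(i(K)/i)$. Since $F$ is strictly convex and infinite at $0$ and $1$, we obtain
\[
\frac{i(K)}{i(K')}\sim\Big(\frac{\varphi_K}{\varphi_{K'}}\Big)^{\frac d{d+2}}.
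\]
The two lower bounds are then comparable, so each is asymptotically attained: $\int_K|\delta|^2\sim b(K)$.

\smallskip\emph{Step 2: The number of points.} Nearby cubes can be compared through a third one. Hence $i(K)\sim\gamma_NN\ell^d\varphi_K^{d/(d+2)}$, with $\gamma_N$ independent of $K$, and
\[
\int_K\tr M_N\sim J_d\,\gamma_N^{-2/d}\ell^d\varphi_K^{\frac d{d+2}}.
\]
Sum this over cubes tiling $[0,1]^d$ up to a set of volume $O(\ell)$, on which $M_N$ is bounded. Comparison with $(a)$ gives $\gamma_N\to1/m$.

\smallskip\emph{Step 3: Isotropy.} Any limit point $M$ of $b(K_N)^{-1}\int_{K_N}\delta^{\otimes2}$ has trace $1$. By \eqref{loclower} it satisfies $A\!:\!M\ge(\det A)^{1/d}$ for all positive definite $A$. Differentiating at $A=I$ gives $M=I/d$. With Step~2, this proves $(b)$. \cqfd

\section{Cubature of functions with kinks}\label{cubature}

Let $f=f_1-f_2\in\cD$, with $f_1,f_2$ convex. At each center $a$, let $\xi(a)$ be the difference of two chosen subgradients of $f_1$ and $f_2$. If $f\in\cS$ we take $\xi=\nabla f$. Define
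\begin{align*}
\cE_N(f,w)&=N^{2/d}\,\E\big[\big(f(Y)-f(q(Y))\big)w(Y)\big],\\
\nu_N^f(dy)&=N^{2/d}\big(f(y)-f(q(y))-\xi(q(y))\cdot(y-q(y))\big)\varphi(y)\,dy .
\end{align*}

\begin{Pro}\label{kinks}
$(a)$ The measures $|\nu_N^f|$ have bounded mass and are tight.

$(b)$ Uniformly over functions $w$ which are constant on the cells and bounded by $1$, one has $\cE_N(f,w)=\nu_N^f(w)+o(1)$.

$(c)$ Let $w_N$ be $C^1$, with $|w_N|\le1$ and $|\nabla w_N|\le C\langle y\rangle^C$. Then $\cE_N(f,w_N)=O(1)$. If moreover $w_N\to w$ in $C^1_{\rm loc}$, then
\[
\cE_N(f,w_N)=\nu_N^f(w)+\int\kappa\,\nabla f\cdot\nabla w+o(1).
\]

$(d)$ Let the displacement be random and let $w$ be bounded and continuous. Then
\[
\E'\nu_N^f(w)\longrightarrow\frac12\int w\,\kappa\,d(\Delta f).
\]
If $d\ge2$, then $\nu_N^f(w)$ converges in probability to the same limit.
\end{Pro}

\pf By linearity we may assume that $f$ is convex, so that $\nu_N^f\ge0$.

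\smallskip$(a)$ Fix a center $a$ and let $U(y)=f(y)-f(a)-\xi(a)\cdot(y-a)$. The mean $\bar U(t)$ of $U$ over the sphere of center $a$ and radius $t$ is convex and nondecreasing, with $\bar U(0)=0$. By the divergence theorem, $\bar U'(t)=c_dt^{1-d}\Delta f(\Ba(a,t))$ for a.e.\ $t$. If $|y-a|\le r$, Jensen's inequality bounds $U(y)$ by the mean of $U$ on $\Ba(y,r)\subset\Ba(a,2r)$. Since $U\ge0$, and $\bar U(2r)\le2r\bar U'(t)$ for $t\ge2r$, we get
\[
U(y)\le2^d\,\bar U(2r)\le C_d\,r^{2-d}\Delta f(\Ba(y,4r)).
\]
For $y\in\Omega_N$, apply this with $a=q(y)$ and $r=Ch(y)$. Multiply by $N^{2/d}\varphi(y)$ and integrate. By Lemma~\ref{cells}$(ii)$, $\varphi$ and $h$ are constant up to a factor $2$ on $\Ba(y,4r)$. Fubini's theorem then gives, for any Borel set $E$, any fixed $\eta>0$ and large $N$,
\begin{equation}\label{local}
\nu_N^f(E)\le C\int_{E+\Ba(0,\eta)}\varphi^{\frac d{d+2}}\,d(\Delta f)+o(1).
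\end{equation}
Here $C$ depends only on $\varphi$, and the $o(1)$ is $\nu_N^f(\Omega_N^c)$, which is handled by Lemma~\ref{cells}$(i)$. The measure $\varphi^{d/(d+2)}\Delta f$ is finite by {\bf P1}. This proves $(a)$.

\smallskip$(b)$ and $(c)$. Write $\delta=y-q(y)$. For any $w$ bounded by $1$,
\[
\cE_N(f,w)=\nu_N^f(w)+N^{2/d}\!\int w(q(y))\,\xi(q(y))\cdot\delta\,\varphi+N^{2/d}\!\int\big(w(y)-w(q(y))\big)\,\xi(q(y))\cdot\delta\,\varphi .
\]
By Lemma~\ref{cells}$(i)$ and $(iii)$, the second term is at most $o(1)\int e^{C|y|}\varphi^{d/(d+2)}+o(1)$ in absolute value. The third term vanishes in case $(b)$. In case $(c)$ it equals $\int g_N\!:\!M_N$, with
\[
g_N(y)=\xi(q(y))\int_0^1\nabla w_N(q(y)+t\delta)^T\,dt .
\]
These fields have exponential growth uniformly in $N$, so the term is bounded. If $w_N\to w$ in $C^1_{\rm loc}$, then $g_N\to\nabla f\,\nabla w^T$ wherever $f$ is differentiable, and \eqref{rough} applies. Finally $\nu_N^f(w_N-w)\to0$ by $(a)$.

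\smallskip$(d)$ By $(a)$ it suffices to treat a continuous compactly supported $w\ge0$. In this part $M_N$ refers to the undisplaced quantizer $q_N$.

\emph{Step 1: A kernel.} Define the positive semidefinite matrix field $\cK_N^w$ by
\[
\int\psi\,\cK_N^w=\int_0^1(1-t)\int\psi\big(q_N(u)+t(u-q_N(u))\big)\,w(u)M_N(u)\,du\,dt
\]
for bounded Borel $\psi$. It is a compactly supported $L^1$ function, because for $t>0$ the map inside $\psi$ is a homothety on each cell.

Put $w_S=\det L\cdot((w\varphi)\circ S)/\varphi$. Then $w_S\to w$ uniformly, so $\nu_N^f(w_S)-\nu_N^f(w)\to0$ uniformly in $S$. If $f$ is $C^2$, the substitution $u=Sy$ and Taylor's formula for $f\circ S^{-1}$ give
\begin{equation}\label{kernel}
\nu_N^f(w_S)=\det L\int\cK_N^w(Sz):\big(L^{-T}\,\nabla^2f(dz)\,L^{-1}\big).
\end{equation}
For general convex $f$, apply this to mollifications of $f$, with $N$ fixed. The left side converges whenever $f$ is differentiable at all the centers, hence for a.e.\ $b$. The right side converges in $L^1(db)$, by continuity of translations in $L^1$. So \eqref{kernel} holds almost surely.

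\emph{Step 2: First and second moments.} Fix $z\ne z'$ and two test functions $w,w'$. The linear map $(R,b)\mapsto(Rz+b,Rz'+b)$ is onto $\R^{2d}$. So this pair has a continuous compactly supported density $\rho$, and
\[
\E'\big[\cK_N^w(Sz)\otimes\cK_N^{w'}(Sz')\big]=\iint\cK_N^w(z+\varepsilon v)\otimes\cK_N^{w'}(z'+\varepsilon v')\,\rho(v,v')\,dv\,dv'.
\]
The measure $\cK_N^w\,du$ is obtained from $\frac12wM_N\,du$ by moving mass over distances $O(N^{-1/d})=o(\varepsilon)$. Since $\rho$ is uniformly continuous and $M_N$ is locally bounded, we may replace $\cK_N^w$ by $\frac12wM_N$ up to $o(1)$, and likewise for $w'$.

By Theorem~\ref{white}$(b)$, the locally bounded fields $v\mapsto M_N(z+\varepsilon v)$ converge weakly to the constant $\kappa(z)I$. The expectation therefore tends to
\[
\tfrac14\,w(z)\kappa(z)\,w'(z')\kappa(z')\,I\otimes I .
\]
It is bounded uniformly when $z,z'$ stay in a compact set and away from each other, since $\rho$ and its support are then uniformly bounded. In the same way $\E'\cK_N^w(Sz)\to\frac12w(z)\kappa(z)I$, boundedly.

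In \eqref{kernel} we have $L=I+O(\varepsilon)$ and $|\nabla^2f|\le C\Delta f$. Dominated convergence gives the limit of $\E'\nu_N^f(w)$. It also shows that the covariance of $\nu_N^f(w)$ and $\nu_N^f(w')$ tends to $0$ when $w$ and $w'$ have disjoint supports.

\emph{Step 3: The variance.} Write $w=\sum_iw\chi_i$, where $(\chi_i)$ is a continuous partition of unity attached to a lattice of mesh $\eta$. By Step~2, only pairs of pieces with intersecting supports contribute to the limit of the variance. Each piece belongs to boundedly many such pairs. By \eqref{local}, $\nu_N^f(w\chi_i)\le C\Delta f(\Ba_i)+o(1)$ for every $S$, where the balls $\Ba_i$ have radius $C\eta$ and bounded overlap. Using \eqref{mass},
\[
\limsup_N{\rm Var}'\,\nu_N^f(w)\le C\sum_i\Delta f(\Ba_i)^2\le C\eta^{d-1}.
\]
If $d\ge2$, this tends to $0$ with $\eta$. \cqfd

\section{Convergence of the quantization tree}\label{tree}

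\subsection{The main results}

\begin{Thm}\label{rate}
$(a)$ Assume {\rm(H)} and $v_k\in\cD$ for all $k$. For any optimal grids, displaced or not, and all large $N$,
\[
\sup_{Q\in T^+(n)}|\hP_N(Q)-P(Q)|\le C\,N^{-2/d}.
\]
$(b)$ Let $Y_k\sim\mathcal N(0,I_d)$ for $k\ge1$, with $Y_{k+1}-A_kY_k$ Gaussian, independent of the past and of covariance at least $s^2I$, for some matrices $A_k$ and $s>0$. Let the $v_k$ be convex, with Lipschitz constants at most $[v]$. For undisplaced optimal grids, integer $Q$ and every $N$,
\[
|\hP_N(Q)-P(Q)|\le C_d\,[v]\,n\,Q_{\max}\,(Q_{\max}+1/s)\,N^{-2/d},
\]
where $C_d$ depends only on $d$.
\end{Thm}

Every non-degenerate Gaussian autoregression takes the form $(b)$ once each $Y_k$ is standardized. For a Bermudan option ($Q_{\max}=1$) with $s^2$ of order $1/n$, the bound is $O(n^{3/2}N^{-2/d})$.

To describe the leading term, fix an integer $Q$. Let $x_k^*(j,y)$ be the smallest maximizer in \eqref{DP}, and let $\bar x_k^*$ be the volume bought before date $k$ by this rule. Define
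\[
w_k(j,y)=\P(\bar x_k^*=j\,|\,Y_k=y),\qquad r_k(j,x,y)=p_k(j,y)-xv_k(y)-c_k(j+x,y).
\]
Thus $r_k\ge0$ is the loss caused by the admissible action $x$. When both actions are admissible, put
\[
G_k(j,y)=v_k(y)+c_k(j+1,y)-c_k(j,y).
\]
We say that there are \emph{no ties} if $G_k(j,Y_k)\ne0$ a.s.\ for all such $(k,j)$. This is a generic property. Replace each $v_k$ by $v_k-K_k$. Given the later strikes, only countably many values of $K_k$ produce a tie at date $k$. So there are no ties for almost every vector of strikes.

Let $\kappa_k$ be the function \eqref{kappa} attached to $\varphi_k$. Sums $\sum_{k,j}$ run over $1\le k\le n-1$ and $j\in I_k$.

\begin{Thm}\label{expansion}
Assume {\rm(H)}, $v_k\in\cS$ for all $k$, and no ties.

$(a)$ For any optimal grids, displaced or not,
\[
\hP_N(Q)-P(Q)=N^{-2/d}\big(\Lambda-\cB_N+o(1)\big),
\]
where
\begin{align*}
\Lambda&=-\sum_{k,j}\int\Big(\tfrac12\,w_k(j,y)\,x_k^*(j,y)\,\Delta v_k(y)+\nabla p_k(j,y)\cdot\nabla w_k(j,y)\Big)\kappa_k(y)\,dy,\\
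\cB_N&=N^{2/d}\sum_{k,j}\E\Big[w_k(j,Y_k)\,r_k\big(j,x_k^*(j,\hY_k),Y_k\big)\Big]\in[0,C].
\end{align*}

$(b)$ Let the displacements be random. Then $\E'\cB_N\to\cB$, and $\cB_N\to\cB$ in probability if $d\ge2$. Here
\[
\cB=\tfrac12\sum_{k,j}\int w_k(j,y)\,\kappa_k(y)\,\mu_{k,j}(dy),
\]
where $\mu_{k,j}=\Delta(G^+)-\mathbf 1_{\{G>0\}}\Delta G\,dy$ with $G=G_k(j,\cdot)$, and $\mu_{k,j}=0$ if only one action is admissible.
\end{Thm}

When $\nabla G\neq0$ on $\{G=0\}$, the measure $\mu_{k,j}$ is $|\nabla G|$ times the surface measure of this exercise boundary. The theorem does not require such regularity. It extends to non-integer $Q$ by affine interpolation, provided there are no ties at the vertices of the triangle.

\medskip\noindent{\bf Remark.} The quantity $\cB_N$ is the cost of taking a single decision in each cell. The term with $\Delta v_k$ lowers the price when the payoffs are convex. The term with $\nabla w_k$ arises because the tree forgets the position of $Y_k$ inside its cell, although this position is correlated with past purchases. It vanishes for a strip of calls, where $p_k$ does not depend on $j$ and $\sum_jw_k=1$. For convex payoffs it is the only possible source of an overestimate at this order. This is consistent with~\cite{BBP2}, where computed prices approach their limit essentially from below for a strip of calls (Table~1), and from above under global constraints (Table~2).

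\medskip\noindent{\sc Application.} With random displacements, the extrapolated premium
\[
\frac{2^{2/d}\,\hP_{2N}(Q)-\hP_N(Q)}{2^{2/d}-1}
\]
has bias $o(N^{-2/d})$. If $d\ge2$, its error is $o(N^{-2/d})$ in probability. By Corollary~\ref{cub}, the same extrapolation is valid without displacement for the cubature of functions with a bounded continuous Hessian.

\subsection{The two period option}\label{two}
Three examples with $n=2$ and $Y_1\sim\mathcal N(0,I_d)$ show the limits of these statements. The grids are undisplaced.

\smallskip\emph{The exponent is sharp.} For $Q=(2,2)$ the error is $\E v_1(\hY_1)-\E v_1(Y_1)$. If $v_1(y)=e^{u\cdot y}$ with $u\ne0$, then $\cB_N=0$ and $\Lambda<0$.

\smallskip\emph{Lipschitz payoffs are not enough.} Keep $Q=(2,2)$. The error is a linear form in $v_1$. Testing it on ${\rm dist}(\cdot,\Gamma_N)$ shows that its norm on Lipschitz functions is at least $cN^{-1/d}$. By the uniform boundedness principle, there is a Lipschitz $v_1$ for which $N^{1/d}\log N$ times the error is unbounded. So the exponent $1/d$ cannot be improved under the assumptions of~\cite{BBP1} alone.

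\smallskip\emph{The displacement matters.} Take $d=1$, $Q=(0,2)$, $v_0=-1$ and $v_1(y)=y$. The optimal grid of the normal law is unique~\cite{GL}, hence symmetric. For even $N$ the exercise boundary $\{0\}$ separates two cells. Thus $\cB_N=0$, whereas $\cB=\kappa_1(0)/2>0$.

\subsection{An error identity}
Fix an integer $Q$. Let $(\widetilde Y_k)$ be the Markov chain with the transition probabilities of the tree, so that $(\widetilde Y_k,\widetilde Y_{k+1})$ has the law of $(\hY_k,\hY_{k+1})$. A \emph{rule} $u$ assigns an admissible action $u_k(j,a)$ to each date, volume and center. It generates volumes $\bar x_{k+1}=\bar x_k+u_k(\bar x_k,\widetilde Y_k)$, with $\bar x_0=0$, and has value
\[
W(u)=\E\sum_ku_k(\bar x_k,\widetilde Y_k)\,v_k(\widetilde Y_k).
\]
By dynamic programming, $\hP_N(Q)=\max_uW(u)$. Put
\begin{gather*}
\beta_k^u(j,a)=\P(\bar x_{k+1}=j\,|\,\widetilde Y_k=a),\qquad w_{k+1}^u(j,y)=\E\big(\beta_k^u(j,\hY_k)\,|\,Y_{k+1}=y\big),\\
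\cR(u)=\sum_{k=0}^{n-1}\E\,r_k\big(\bar x_k,u_k(\bar x_k,\widetilde Y_k),\widetilde Y_k\big)\ge0 .
\end{gather*}
We write $\cE_N^{(k)}$ for the functional of Section~\ref{cubature} at date $k$.

\begin{Lem}\label{identity}
For every rule, $W(u)=P(Q)+N^{-2/d}D(u)-\cR(u)$, where
\[
D(u)=\sum_{k=1}^{n-1}\Big(\sum_{j\in I_{k+1}}\cE_N^{(k)}\big(c_k(j,\cdot),\,\beta_k^u(j,q^{(k)}(\cdot))\big)-\sum_{j\in I_k}\cE_N^{(k)}\big(p_k(j,\cdot),\,w_k^u(j,\cdot)\big)\Big).
\]
\end{Lem}

\pf Write each reward as $p_k-c_k-r_k$ and sum over $k$. This gives
\[
W(u)=P(Q)-\cR(u)+\sum_{k=0}^{n-2}\E\big[p_{k+1}(\bar x_{k+1},\widetilde Y_{k+1})-c_k(\bar x_{k+1},\widetilde Y_k)\big].
\]
Given $\widetilde Y_k$, the variables $\bar x_{k+1}$ and $\widetilde Y_{k+1}$ are independent. So the $k$-th term equals
\[
\sum_j\E\big[\beta_k^u(j,\hY_k)\big(p_{k+1}(j,\hY_{k+1})-c_k(j,\hY_k)\big)\big].
\]
Add to it the quantity $\sum_j\E[\beta_k^u(j,\hY_k)(c_k(j,Y_k)-p_{k+1}(j,Y_{k+1}))]$, which is zero by \eqref{DP}. Then condition the terms containing $p_{k+1}$ on $Y_{k+1}$. This gives the formula, since $\hY_0=Y_0$ and $c_{n-1}=0$. \cqfd

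Let $\hat u$ be optimal for the tree, and let $u^*$ be the restriction of $x^*$ to the centers. Since $\cR(u^*)=0$, the lemma gives
\begin{equation}\label{sandwich}
D(u^*)\le N^{2/d}\big(\hP_N(Q)-P(Q)\big)=D(\hat u)-N^{2/d}\cR(\hat u)\le D(\hat u).
\end{equation}

\subsection{Proof of Theorem~\ref{rate}}
$(a)$ By {\bf P2}, the functions $c_k(j,\cdot)$ and $p_k(j,\cdot)$ belong to $\cD$. The weights $\beta_k^u(j,q^{(k)}(\cdot))$ are constant on the cells. However irregular the rule is, the weights $w_k^u(j,\cdot)$ satisfy $|\nabla w_k^u|\le C\langle y\rangle^C$ by {\bf P3}. Proposition~\ref{kinks}$(a)$--$(c)$ thus gives $\sup_u|D(u)|\le C$, and \eqref{sandwich} proves the bound for integer $Q$. There are finitely many of these, and $\hP_N-P$ is affine on each triangle.

\smallskip$(b)$ The noise has covariance $I-A_kA_k^T$, so $\|A_k\|\le1$. By backward induction, $p_k(j,\cdot)$ and $c_k(j,\cdot)$ are convex, with Lipschitz constant at most $(Q_{\max}-j)[v]$.

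For the standard normal law and a convex Lipschitz $f$, the proof of \eqref{local}, together with \eqref{mass}, gives $\nu_N^f(\R^d)\le C_d[f]_{\rm Lip}$ for $N\ge N_0(d)$. For $N<N_0(d)$ this follows from $\nu_N^f(\R^d)\le2N^{2/d}[f]_{\rm Lip}\,e_N$. As $j$ takes at most $Q_{\max}+1$ values, the measures $\nu_N$ contribute at most $C_d[v]Q_{\max}(Q_{\max}+1)$ per date to $|D(u)|$.

In the decomposition of $\cE_N$ used for Proposition~\ref{kinks}$(b)$--$(c)$, the second term is now zero by stationarity. The third term occurs only for $p_k$. The law of $Y_{k-1}$ given $Y_k=y$ is $\mathcal N(A_{k-1}^Ty,I-A_{k-1}^TA_{k-1})$ for $k\ge2$, and its covariance is at least $s^2I$. Since $\beta^u_{k-1}\ge0$ and $\sum_j\beta_{k-1}^u(j,\cdot)=1$, the $L^1$ distance between two such laws gives
\[
\sum_j|w_k^u(j,y)-w_k^u(j,y')|\le|y-y'|/s .
\]
For $k=1$ the left side is zero. So the third terms contribute at most $[v]Q_{\max}N^{2/d}e_N^2/s$ per date. Summing over the dates and using \eqref{zador} and \eqref{sandwich} concludes the proof. \cqfd

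\noindent{\bf Remark.} The proof of $(a)$ uses only that there are finitely many volumes and actions, and that the actions do not affect $Y$. It applies as it stands to storage and switching contracts with rewards in $\cD$.

\subsection{Proof of Theorem~\ref{expansion}}
Fix any sequence of displacements. By \eqref{sandwich} and the bound on $D$, we have $\cR(\hat u)=O(N^{-2/d})$. To prove $(a)$ it is thus enough to show that $D(u)=\Lambda-\cB_N+o(1)$ for every sequence of rules with $\cR(u)\to0$. As the sequence of displacements is arbitrary, the $o(1)$ is then uniform in them.

\smallskip\emph{Step 1: Convergence of the weights.} Let $\alpha_k^u(j,a)=\P(\bar x_k=j\,|\,\widetilde Y_k=a)$ and $\beta_k(j,y)=\P(\bar x_{k+1}^*=j\,|\,Y_k=y)$. We show by induction that
\[
\alpha_k^u(j,\hY_k)\to w_k(j,Y_k)\quad\hbox{in }L^1.
\]
This is trivial for $k=0$. Assume it at date $k$. If both actions are admissible, the loss $r_k$ of an action other than $x_k^*$ is $|G_k|$. Now $G_k$ is continuous, $\hY_k\to Y_k$ in probability, and $G_k(j,Y_k)\ne0$ a.s. So $\cR(u)\to0$ implies
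\[
\alpha_k^u(j,\hY_k)\,\mathbf 1_{\{u_k(j,\hY_k)\ne x_k^*(j,Y_k)\}}\to0\quad\hbox{in probability}.
\]
We have
\begin{equation}\label{beta}
\beta_k(i,y)=\sum_jw_k(j,y)\,\mathbf 1_{\{j+x_k^*(j,y)=i\}},
\end{equation}
and $\beta_k^u$ is given by the same formula in terms of $\alpha_k^u$ and $u_k$. Hence $\beta_k^u(i,\hY_k)\to\beta_k(i,Y_k)$ in probability.

By the Markov property, $w_{k+1}(i,y)=\E(\beta_k(i,Y_k)\,|\,Y_{k+1}=y)$. So {\bf P3} gives $w_{k+1}^u\to w_{k+1}$ in $C^1_{\rm loc}$. Finally,
\[
\alpha_{k+1}^u(i,\hY_{k+1})=\E\big(w_{k+1}^u(i,Y_{k+1})\,|\,\hY_{k+1}\big),
\]
and $w_{k+1}$ is bounded and continuous. This completes the induction.

\smallskip\emph{Step 2: The continuation values.} Since $c_k(i,\cdot)\in\cS$, Proposition~\ref{kinks}$(b)$, \eqref{taylor} and \eqref{rough} show that the sum of the terms with $c_k$ in $D(u)$ tends to
\begin{equation}\label{cterm}
\frac12\sum_i\int\beta_k(i,y)\,\Delta c_k(i,y)\,\kappa_k\,dy=\frac12\sum_j\int w_k(j,y)\,(\Delta c_k)\big(j+x_k^*(j,y),y\big)\,\kappa_k\,dy,
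\end{equation}
where we used \eqref{beta}.

\smallskip\emph{Step 3: The value functions.} Fix $(k,j)$ and drop these indices. By Proposition~\ref{kinks}$(c)$,
\[
\cE_N(p,w^u)=\nu_N^p(w)+\int\kappa\,\nabla p\cdot\nabla w+o(1).
\]
Here $p=\max_xg_x$, with $g_x=xv_k+c_k(j+x,\cdot)\in\cS$. Adding one smooth convex function makes all the $g_x$ convex, so we may choose $\xi(a)=\nabla g_{x^*(a)}(a)$. For $a=q(y)$ and $x=x^*(a)$, formula \eqref{taylor} gives
\[
p(y)-p(a)-\xi(a)\cdot(y-a)=H_N^{g_x}(y)\!:\!(y-a)^{\otimes2}+r_k(j,x,y).
\]
As there are no ties, $x^*(\hY_k)\to x^*(Y_k)$ in probability. By \eqref{rough},
\begin{equation}\label{pterm}
\nu_N^p(w)=\frac12\int w\,(\Delta g_{x^*(y)})(y)\,\kappa\,dy+N^{2/d}\,\E\big[w(Y_k)\,r_k(j,x^*(\hY_k),Y_k)\big]+o(1).
\end{equation}
After summation over $j$, the part of the integral in \eqref{pterm} which contains $\Delta c_k$ cancels \eqref{cterm} in $D(u)$. What remains is $D(u)=\Lambda-\cB_N+o(1)$. By \eqref{pterm} and Proposition~\ref{kinks}$(a)$, $\cB_N$ is bounded. This proves $(a)$.

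\smallskip\emph{Step 4: Random displacements.} We have $\Delta p-(\Delta g_{x^*(y)})(y)\,dy=\mu_{k,j}$, because $p=g_0+G^+$ when both actions are admissible. The function $w$ is bounded and continuous. Applying Proposition~\ref{kinks}$(d)$ to the left side of \eqref{pterm} and summing over $(k,j)$ proves $(b)$. \cqfd

\begin{thebibliography}{99}\small
\bibitem{AA} E. Agrell, B. Allen, On the best lattice quantizers, \emph{IEEE Trans. Inform. Theory} 69 (2023).
\bibitem{ACO} G. Alberti, R. Choksi, F. Otto, Uniform energy distribution for an isoperimetric problem with long-range interactions, \emph{J. Amer. Math. Soc.} 22 (2009).
\bibitem{AI} A. D. Aydin, M. Iacobelli, Local crystallization in three-dimensional quantization, arXiv:2610.28547 (2026).
\bibitem{BP} V. Bally, G. Pag\`es, A quantization algorithm for solving multi-dimensional discrete-time optimal stopping problems, \emph{Bernoulli} 9 (2003).
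\bibitem{BPP} V. Bally, G. Pag\`es, J. Printems, First-order schemes in the numerical quantization method, \emph{Math. Finance} 13 (2003).
\bibitem{BBP1} O. Bardou, S. Bouthemy, G. Pag\`es, When are swing options bang-bang and how to use it?, arXiv:0705.0466 (2007).
\bibitem{BBP2} O. Bardou, S. Bouthemy, G. Pag\`es, Optimal quantization for the pricing of swing options, arXiv:0705.2110 (2007).
\bibitem{DGLP} S. Delattre, S. Graf, H. Luschgy, G. Pag\`es, Quantization of probability distributions under norm-based distortion measures, \emph{Statist. Decisions} 22 (2004).
\bibitem{GL} S. Graf, H. Luschgy, \emph{Foundations of Quantization for Probability Distributions}, Lecture Notes in Math. 1730, Springer (2000).
\bibitem{GLP} S. Graf, H. Luschgy, G. Pag\`es, Distortion mismatch in the quantization of probability measures, \emph{ESAIM Probab. Stat.} 12 (2008).
\bibitem{Gr} P. M. Gruber, Optimal configurations of finite sets in Riemannian 2-manifolds, \emph{Geom. Dedicata} 84 (2001).
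\bibitem{LMP} V. Lemaire, T. Montes, G. Pag\`es, New weak error bounds and expansions for optimal quantization, arXiv:1903.10330 (2019).
\bibitem{LCG} J. Li, N. Chaddha, R. M. Gray, Asymptotic performance of vector quantizers with a perceptual distortion measure, \emph{IEEE Trans. Inform. Theory} 45 (1999).
\bibitem{Pa} G. Pag\`es, Quadratic optimal functional quantization of stochastic processes and numerical applications, arXiv:0706.4450 (2007).
\bibitem{ZF} R. Zamir, M. Feder, On lattice quantization noise, \emph{IEEE Trans. Inform. Theory} 42 (1996).
\end{thebibliography}

\end{document}
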